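\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\IM}{Im}

\begin{document}

\title[The cubic-quintic NLS in the full Hardy range]{The cubic-quintic NLS with inverse-square potential: the full Hardy range and scattering beyond the virial region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional Schr\"odinger equation with focusing cubic and defocusing quintic terms and the potential $a|x|^{-2}$. Ardila and Murphy proved scattering for $a>-\frac14+\frac1{25}$ in an open region of the mass-energy plane on which the virial is positive. We treat every $a>-\frac14$. We classify the solutions on the boundary of that region and cross the boundary wherever it carries no soliton. We also give a necessary and sufficient condition for scattering below an energy threshold that is positive for every mass. Along the way we prove global well-posedness and scattering for the defocusing energy-critical equation for all $a>-\frac14$.
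\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\tag{NLS$_a$}\label{NLS}
(i\partial_t-\LL_a)u=-|u|^2u+|u|^4u,\qquad u(0)=u_0\in H^1(\R^3),
\end{equation}
where $\LL_a$ is the Friedrichs realization of $-\Delta+a|x|^{-2}$ and $a>-\frac14$. By Hardy's inequality, the quadratic form $K_a(f)=\int|\nabla f|^2+a|x|^{-2}|f|^2\,dx$ is comparable to $\|\nabla f\|_2^2$. The mass, the energy and the virial are $M(f)=\|f\|_2^2$ and
\[
E_a(f)=\tfrac12K_a(f)-\tfrac14\|f\|_4^4+\tfrac16\|f\|_6^6,\qquad
V_a(f)=K_a(f)-\tfrac34\|f\|_4^4+\|f\|_6^6 .
\]
A solution \emph{scatters} if $\|u(t)-e^{-it\LL_a}u_\pm\|_{H^1}\to0$ as $t\to\pm\infty$ for some $u_\pm\in H^1$. A \emph{soliton} is a nonzero $Q\in H^1$ with $\LL_aQ+|Q|^4Q-|Q|^2Q+\omega Q=0$ for some $\omega\in\R$. The corresponding \emph{standing wave} $e^{i\omega t}Q$ does not scatter.

Put $b=\min\{a,0\}$, and let $C_b$ be the best constant in the inequality $\|f\|_4^4\le C_b\|f\|_2K_b(f)^{3/4}\|f\|_6^{3/2}$. Set $m_1=(\frac83)^2C_b^{-2}$, $m_0=\frac4{3\sqrt3}m_1$, and
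\begin{gather*}
\EE_a(m)=\inf\{E_b(f):M(f)=m,\ V_b(f)=0\},\\
\K_a=\{(m,e):0<m<m_1,\ 0<e<\EE_a(m)\}.
\end{gather*}
Here $\EE_a(m)=\infty$ for $m<m_0$.

For $a=0$, global well-posedness is due to Zhang \cite{Zhang}, and scattering in $\K_0$ to Killip, Oh, Pocovnicu and Visan \cite{KOPV}. Killip, Murphy and Visan \cite{KMV} extended scattering across the part of $\partial\K_0$ that carries no soliton. Ardila and Murphy \cite{AM} proved scattering in $\K_a$ for $a>-\frac14+\frac1{25}$. They left open both the extension beyond $\K_a$, citing the lack of a uniqueness theorem for ground states, and the behavior near $\partial\K_a$ for $a>0$. Their lower bound on $a$ comes from the theory of the quintic equation by Killip, Miao, Visan, Zhang and Zheng \cite{KMVZZ}, where it is needed even for local well-posedness. The same bound persists in recent work; see \cite{JiangLi} and the survey in \cite[\S1]{Liu}.

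We remove this bound and enlarge the scattering region. Let $f^s(x)=s^{3/2}f(sx)$ and define
\[
\EE_a^\sharp(m)=\inf\bigl\{E_b(f):0<M(f)\le m,\ V_b(f)=0,\ K_b(f)\ge3\|f\|_6^6\bigr\}.
\]
We will see that $\EE_a^\sharp(m)\ge\EE_a(m)$, and that $\EE_a^\sharp(m)\gtrsim1/m$ for all $m>0$. Throughout the paper we fix exponents with
\begin{equation}\label{qr}
6<r\le10,\qquad r\sigma<3,\qquad \tfrac2q+\tfrac3r=\tfrac12,\qquad\text{where}\quad \sigma=\tfrac12-\sqrt{\tfrac14+b}<\tfrac12 ,
\end{equation}
and write $X(I)=L^q_tL^r_x(I\times\R^3)$. If $a>-\frac14+\frac1{25}$, one may take $q=r=10$, which is the norm used in \cite{AM}.

\begin{theorem}\label{T1}
Let $a>-\frac14$. For each $u_0\in H^1$, equation \eqref{NLS} has a unique global solution $u\in C(\R;H^1)\cap L^q_{t,\mathrm{loc}}L^r_x$. It conserves mass and energy, and it scatters if $\|u\|_{X(\R)}<\infty$. Moreover:
\begin{itemize}
\item[(i)] Let $m=M(u_0)>0$ be arbitrary, and suppose that $e=E_a(u_0)<\EE^\sharp_a(m)$. If $V_a(u_0^s)>0$ for all $s\in(0,1]$, then $\|u\|_{X(\R)}\le C(m,e)$. Otherwise $u$ scatters in neither time direction.
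\item[(ii)] Let $(m,e)\in\overline{\K_a}$ with $0<m<m_1$. If $M(u_0)\le m$ and $E_a(u_0)\le e$, then either $u$ is a standing wave or $\|u\|_{X(\R)}\le C(m,e)$. Standing waves occur only if $a\le0$ and $(m,e)\notin\K_a$.
\item[(iii)] Let $(m,e)$ be as in (ii), and suppose that no soliton of \textup{(NLS$_b$)} has mass $m$ and energy $e$. Then there are $\eps,C>0$ such that $\|u\|_{X(\R)}\le C$ whenever $M(u_0)\le m+\eps$ and $E_a(u_0)\le e+\eps$.
\item[(iv)] There is $m_*>m_0$ such that $\|u\|_{X(\R)}\le C(E_a(u_0))$ whenever $M(u_0)\le m_*$.
\end{itemize}
\end{theorem}

Part (ii) contains the theorem of \cite{AM}. For $a>0$, it gives uniform bounds even on the part of the boundary occupied by the free solitons. (Threshold scattering for the cubic equation with a repulsive potential was proved in \cite{MMZ}, by a different mechanism.) Parts (iii) and (iv) are due to \cite{KMV} when $a=0$. Part (i) has no restriction on the mass, and to our knowledge it is new even for $a=0$. For $a\le0$ and large $m$, its threshold is attained by a soliton (Proposition~\ref{P:sharp}). We do not identify the optimal threshold at intermediate masses, and $\eps$ and $m_*$ are not explicit.

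The proof requires the following extension of the main theorem of \cite{KMVZZ}.

\begin{theorem}\label{T2}
Let $a>-\frac14$ and $u_0\in\dot H^1(\R^3)$. The equation $(i\partial_t-\LL_a)u=|u|^4u$ has a unique global solution $u\in C(\R;\dot H^1)\cap L^q_{t,\mathrm{loc}}L^r_x$ with $u(0)=u_0$. It obeys $\|u\|_{X(\R)}\le C(\|u_0\|_{\dot H^1})$ and scatters in $\dot H^1$.
\end{theorem}

\begin{remark}
For $a=0$, Theorem~\ref{T1}(ii) conflicts with a statement in the arXiv version of \cite{AM2}. That statement asserts the existence of a solution, not a standing wave, that has the mass and energy of a soliton on $\partial\K_0$ and converges to it. Lemma~\ref{L:bdry}(c) below shows by an elementary argument that these solitons are local minimizers of the energy at fixed mass, which excludes such a solution. We make no use of \cite{AM2}.
\end{remark}

The number $\frac1{25}$ has a simple origin. For $a<0$, solutions typically behave like $|x|^{-\sigma}$ near the origin. The gradient of the nonlinearity is then locally in $L^{6/5}$ only if $\sigma<\frac3{10}$, whereas the nonlinearity itself is locally in $L^{6/5}$ for all $\sigma<\frac12$. We therefore take half a derivative in time instead of a derivative in space. Trading space for time derivatives goes back to Kato \cite{Kato}, and it was developed in fractional form by Pecher \cite{Pecher} and Nakamura and Wada \cite{NW}. Liu \cite{Liu} recently used time increments for the mass-critical equation with inverse-square potential. Here the key step is Lemma~\ref{L:lin}, which recovers the critical norm from time increments by means of the heat semigroup.

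For large data we use the compactness and rigidity scheme of Kenig and Merle \cite{KM}. In place of a full profile decomposition, we remove a single bubble after it has dispersed, as in Bourgain \cite{Bourgain}. At the boundary of $\K_a$ we use the observation of \cite{KMV} that only standing waves can keep zero virial. We prove this from the continuity equation, so that no uniqueness of ground states is needed. The splitting of $\{V_b=0\}$ behind $\EE^\sharp_a$ is familiar from the theory of normalized solutions; see Jeanjean and Lu \cite{JL} for the cubic-quintic case.

The paper is arranged as follows.
\begin{itemize}
\item Section~\ref{S2} contains the linear estimates and the local theory.
\item Section~\ref{S3} studies $\EE_a^\sharp$ and the boundary of $\K_a$.
\item Section~\ref{S4} proves Theorem~\ref{T2} and constructs minimal blowup solutions for \eqref{NLS}.
\item Section~\ref{S5} rules out these solutions and proves Theorem~\ref{T1}.
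\end{itemize}

\section{Preliminaries}\label{S2}

Constants may depend on $a$ and $r$. We treat together the equations
\begin{equation}\label{eq}
(i\partial_t-\LL_c)u=F(u):=|u|^4u-\kappa|u|^2u,\qquad c\in\{a,0\},\quad\kappa\in\{0,1\}.
\end{equation}
We call $c$ the \emph{coupling}, note that $c\ge b$, and write $\LL=\LL_c$. Let $\HH=\dot H^1$ if $\kappa=0$ and $\HH=H^1$ if $\kappa=1$. When $\kappa=0$, the quartic terms are dropped from $E_c$ and $V_c$. The functional $\F_c=E_c+\kappa M$ is the sum of $\frac12K_c$ and the integral of a nonnegative function of $|f|$, and $\F_c(f)\gtrsim\|f\|_\HH^2$. We use the time reversal symmetry $u\mapsto\bar u(-t)$ freely.

A sequence $x_n\in\R^3$ is \emph{normalized} if $x_n\equiv0$ or $|x_n|\to\infty$. We set $c'=c$ in the first case and $c'=0$ in the second. Suppose that $f_n(\cdot+x_n)\rightharpoonup\phi$ in $\HH$, and let $g_n=f_n-\phi(\cdot-x_n)$. Then
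\begin{equation}\label{dec}
K_c(f_n)=K_{c'}(\phi)+K_c(g_n)+o(1),\qquad \|f_n\|_p^p=\|\phi\|_p^p+\|g_n\|_p^p+o(1)
\end{equation}
for $p=6$, and also for $p=2,4$ if $\kappa=1$. This follows from the Brezis--Lieb lemma, Hardy's inequality, and the fact that $\||x+x_n|^{-1}\phi\|_2\to0$ when $|x_n|\to\infty$.

\subsection{Linear estimates}
Put $\beta=q/5\ge2$. Fix $r_1>r$ so close to $r$ that $r_1\sigma<3$ and $q_1>\beta$, where $\frac2{q_1}+\frac3{r_1}=\frac12$.

We import two estimates. Let $S^0=L^\infty_tL^2_x\cap L^2_tL^6_x$. By \cite{BPST} and the Christ--Kiselev lemma, solutions of $(i\partial_t-\LL)u=G$ satisfy
\begin{equation}\label{Str}
\|u\|_{S^0}\lesssim\|u(t_0)\|_2+\|G\|_{L^p_tL^{\tilde p}_x}\qquad\text{if}\quad 1\le p<2,\quad\tfrac2p+\tfrac3{\tilde p}=\tfrac72 .
\end{equation}
The heat kernel bounds and the multiplier theorem in \cite{KMVZZ0} give
\begin{equation}\label{heat}
\|(s\LL)^ke^{-s\LL}f\|_{p_2}\lesssim s^{-\frac32(\frac1{p_1}-\frac1{p_2})}\|f\|_{p_1},\qquad k=0,1,\quad \tfrac65\le p_1\le p_2\le r_1 .
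\end{equation}

Besides $X$, we use the spaces
\[
X_1=L^{q_1}_tL^{r_1}_x,\quad S=L^2_tL^6_x,\quad W=L^{q/3}_tL^{r/3}_x,\quad Z=L^{q/5}_tL^{r/5}_x,\quad N=L^p_tL^{\tilde p}_x,
\]
where in the last space $\frac1p=\frac12+\frac4q$ and $\frac1{\tilde p}=\frac16+\frac4r$. The space $N$ is allowed on the right of \eqref{Str}, and $S^0\subset W$. H\"older's inequality gives
\begin{gather}
X\cdot X\cdot X\subset W,\qquad W\cdot X\cdot X\subset Z,\qquad W\cdot X\cdot S\subset N,\label{Hol}\\
\|u\|_X\le\|u\|_{L^\infty_tL^6_x}^{1-q_1/q}\|u\|_{X_1}^{q_1/q}.\label{interp}
\end{gather}
Let $\delta_hu(t)=u(t+h)-u(t)$ and $I_h=\{t\in I:t+h\in I\}$. For $B=S$ or $N$, set
\[
[u]_{B(I)}=\Bigl(\int_0^\infty\bigl(h^{-1/2}\|\delta_hu\|_{B(I_h)}\bigr)^\beta\,\frac{dh}h\Bigr)^{1/\beta}.
\]
Our norms for solutions and for forcing terms are
\[
\|u\|_Y=\|u\|_X+[u]_S+\kappa\|u\|_S+\kappa\|u\|_W,\qquad \|G\|_{Y'}=\|G\|_Z+[G]_N+\kappa\|G\|_N .
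\]
If $u\in Y(I)$, then by dominated convergence $\|u\|_{Y(J)}$ is continuous in the endpoints of $J\subset I$, and it tends to zero as $J$ shrinks or escapes to infinity. Since $\beta\ge2$, the quantity $[u]^\beta_{S(J)}$ is superadditive in $J$. Hence, if $\|u\|_{Y(I)}\le L$, we can split $I$ into $C(L,\eta)$ intervals on which $\|u\|_Y\le\eta$.

For an interval $J$ bounded from below, let
\[
D_JG(t)=-i\int_{-\infty}^te^{-i(t-s)\LL}(1_JG)(s)\,ds .
\]
With $\frac1{p_0}=\frac12+\frac1\beta$, estimate \eqref{Str} gives
\begin{equation}\label{short}
\|D_JG\|_{S^0(\R)}\lesssim\|G\|_{L^{p_0}_tL^{r/5}_x(J)}\le|J|^{1/2}\|G\|_{Z(J)} .
\end{equation}

\begin{lemma}\label{L:lin}
We have
\[
\|e^{-it\LL}f\|_{Y\cap X_1(\R)}\lesssim\|f\|_\HH\qquad\text{and}\qquad\|D_JG\|_{Y\cap X_1(\R)}\lesssim\|G\|_{Y'(J)} .
\]
\end{lemma}

\begin{proof}
By causality we may assume that $J$ is bounded. Let $u$ be either of the two functions. It solves $(i\partial_t-\LL)u=G$ on $\R$, where $G=0$ in the first case and $G$ is extended by zero in the second. The terms carrying $\kappa$ are controlled by \eqref{Str}. Put $\omega(h)=h^{-1/2}\|\delta_hu\|_{S^0(\R)}$.

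\emph{Step 1: $\|\omega\|_{L^\beta(dh/h)}$ obeys the stated bounds.} In the first case, $\omega(h)\lesssim h^{-1/2}\|(e^{-ih\LL}-1)f\|_2$. By the spectral theorem, the norm of this function in $L^2(dh/h)\cap L^\infty$ is $O(\|f\|_{\dot H^1})$.

In the second case, $\delta_hu$ is the Duhamel integral of $\delta_h(1_JG)$. This function equals $1_{J_h}\delta_hG$ plus translates of $\pm G$ restricted to the parts of $J$ within distance $h$ of an endpoint. By \eqref{Str}, the first piece contributes $O([G]_{N(J)})$. For the others we use the first inequality in \eqref{short}. Let $g(\tau)$ be the $L^{r/5}$ norm of $G$ at distance $\tau$ from the endpoint. Since $\beta/p_0=1+\beta/2>1$, the one-dimensional Hardy inequality gives
\[
\int_0^\infty h^{-\frac\beta2}\Bigl(\int_0^hg^{p_0}\Bigr)^{\frac\beta{p_0}}\frac{dh}h
=\int_0^\infty\Bigl(\frac1h\int_0^hg^{p_0}\Bigr)^{\frac\beta{p_0}}dh\lesssim\int_0^\infty g^\beta=\|G\|_{Z(J)}^\beta .
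\]

\emph{Step 2: the $X_1$ norm.} The equation gives
\[
\partial_s\bigl[e^{-s\LL}u(t-s)\bigr]=-e^{-s\LL}\bigl[(1-i)\LL u-iG\bigr](t-s).
\]
Integrate over $s>0$ and use $\int_0^\infty\LL e^{-s\LL}u(t)\,ds=u(t)$. The terms at $s=\infty$ vanish by \eqref{heat}, because $u$ is bounded in $L^6+L^2$. We obtain
\begin{equation}\label{rep}
u(t)=(1+i)\int_0^\infty\LL e^{-s\LL}\bigl[u(t)-u(t-s)\bigr]ds-\int_0^\infty e^{-s\LL}G(t-s)\,ds .
\end{equation}
By \eqref{heat}, $e^{-s\LL}$ maps $L^{r/5}$ to $L^{r_1}$ with norm $O(s^{-1+1/\beta-1/q_1})$. The Hardy--Littlewood--Sobolev inequality in time therefore bounds the last term in $X_1$ by $C\|G\|_Z$.

For the first term, let $g_s(t)=\|s\LL e^{-s\LL}[u(t)-u(t-s)]\|_{r_1}$. Applying \eqref{heat} with $p_1=6$ and with $p_1=2$, we find
\[
\|g_s\|_{L^2_t}\lesssim s^{\frac12-\frac1{q_1}}\omega(s),\qquad\|g_s\|_{L^\infty_t}\lesssim s^{-\frac1{q_1}}\omega(s).
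\]
The $J$-method of real interpolation \cite[Chapter 3]{BL}, with parameter $s^{1/2}$, now bounds $\int_0^\infty g_s\frac{ds}s$ by $C\|\omega\|_{L^\beta(ds/s)}$ in the space
\[
(L^2,L^\infty)_{1-2/q_1,\beta}=L^{q_1,\beta}\subset L^{q_1}.
\]
The same argument with $(q,r)$ in place of $(q_1,r_1)$ bounds the $X$ norm.
\end{proof}

\begin{lemma}\label{L:far}
If $\psi\in\HH$ and $|x_n|\to\infty$, then $d_n:=(e^{-it\LL_a}-e^{it\Delta})[\psi(\cdot-x_n)]$ tends to zero in $Y(\R)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:lin} we may take $\psi\in C_c^\infty$. Then $|e^{it\Delta}\psi(x)|\lesssim\langle t\rangle^{-3/2}\langle x/\langle t\rangle\rangle^{-10}$. Hence $\||x+x_n|^{-2}e^{it\Delta}\psi\|_{4/3}$ is $O(\langle t\rangle^{-5/4})$ uniformly in $n$, and it tends to zero for each $t$. Using \eqref{Str} with forcing in $L^{8/5}_tL^{4/3}_x$, we get $d_n\to0$ in $S^0$.

For large $n$, the functions $\LL_a[\psi(\cdot-x_n)]$ are bounded in $L^2$. Thus $\|\delta_hd_n\|_S\lesssim\min\{h,\|d_n\|_S\}$, and so $[d_n]_S\to0$. Moreover, $(1+\LL)^{-1}$ maps $L^2$ to $L^{r_1}$ by \eqref{heat}, so $d_n$ is bounded in $L^\infty_tL^{r_1}_x$. It follows that $d_n\to0$ in $L^\infty_tL^6_x$, and then in $X$ by \eqref{interp}.
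\end{proof}

\subsection{Well-posedness and stability}
A \emph{solution} of \eqref{eq} on $I$ is a function $u\in C(I;\HH)$ that lies in $X(J)$ for all compact $J\subset I$ and satisfies Duhamel's formula.

The real derivatives of $F$ obey $|F^{(j)}(z)|\lesssim|z|^{5-j}+\kappa|z|^{3-j}$ for $j=0,1,2$. Let $U$ be the sum of $|u|$ and $|v|$ at the times $t$ and $t+h$. Then
\[
|\delta_h(F(u)-F(v))|\lesssim(U^3+\kappa U)\bigl\{U|\delta_h(u-v)|+|u-v|(|\delta_hu|+|\delta_hv|)\bigr\}.
\]
From this, its analogue without increments, and \eqref{Hol}, we obtain
\begin{align}
\|F(u)\|_{Y'}&\lesssim\|u\|_X\bigl(\|u\|_X^3+\kappa\|u\|_W\bigr)\|u\|_Y,\label{NL1}\\
\|F(u)-F(v)\|_{Y'}&\lesssim(\varrho^2+\varrho^4)\|u-v\|_Y,\qquad\varrho=\|u\|_Y+\|v\|_Y.\label{NL2}
\end{align}
These bounds hold uniformly for the truncations $F_\epsilon(z)=F(z)/(1+\epsilon|z|^4)$.

Fix $\varphi\in C_c^\infty(\R^3)$ equal to $|x|^2/2$ on the unit ball. Put $\varphi_R=R^2\varphi(\cdot/R)$ and
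\[
\Theta_R(f)=\int_{|x|>R}|\nabla f|^2+|x|^{-2}|f|^2+\kappa|f|^4+|f|^6\,dx .
\]

\begin{proposition}\label{P:lwp}
\begin{itemize}
\item[(a)] Two distributional solutions of \eqref{eq} in $L^\infty(I;\HH)\cap X(I)$ that agree at one time agree on $I$.
\item[(b)] If $u_0\in\HH$ and $\eta=\|e^{-i(t-t_0)\LL}u_0\|_{Y(I)}$ is small enough, then there is a solution on $I$ with $u(t_0)=u_0$ and $\|u\|_{Y(I)}\le2\eta$.
\item[(c)] Solutions conserve $E_c$, and also $M$ if $\kappa=1$. They satisfy
\begin{equation}\label{vir}
\Bigl|\frac d{dt}\IM\int\bar u\,\nabla\varphi_R\cdot\nabla u\,dx-2V_c(u)\Bigr|\lesssim\Theta_R(u).
\end{equation}
\item[(d)] If $\F_c(u)\le A$ and $\|u\|_{X(I)}\le L$, then $\|u\|_{Y\cap X_1(I)}+\|F(u)\|_{Y'(I)}\le C(A,L)$. A maximal solution whose forward $X$ norm is finite is global forward in time.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Both functions satisfy Duhamel's formula. On a bounded interval $J$ their nonlinearities lie in $Z$, so $u-v\in S(J)$ by \eqref{short}. By \eqref{Str} and \eqref{Hol}, $\|u-v\|_{S(J)}\lesssim\|F(u)-F(v)\|_{N(J)}\le o(1)\|u-v\|_{S(J)}$ as $|J|\to0$.

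(b) and (c). We may take $I$ compact. Lemma~\ref{L:lin} and \eqref{NL2} give a fixed point $u\in Y(I)$ of the Duhamel map. They also give fixed points $u_\epsilon$ for $F_\epsilon$, with data $u_{0,\epsilon}\in H^1$ converging to $u_0$ in $\HH$. By dominated convergence $\|F_\epsilon(u)-F(u)\|_{Y'}\to0$, so $u_\epsilon\to u$ in $Y(I)$. By \eqref{short}, $u_\epsilon(t)\to u(t)$ in $\dot H^1+L^2$ for each $t$, and in $L^2$ if $\kappa=1$.

Now $u_\epsilon\in C_tL^2$, and $F_\epsilon$ is globally Lipschitz. For such nonlinearities, $H^1$ data give solutions in $C_tH^1$ that conserve the mass and the corresponding energy \cite[Theorem 3.3.1]{Caz}. Hence $M(u)$ is conserved if $\kappa=1$. By weak lower semicontinuity and Fatou's lemma, $u(t)\in\HH$ and $\F_c(u(t))\le\F_c(u_0)$. The linear evolution of $u(t)$ is $O(\eta)$ in $Y(I)$, so by (a) we may exchange the roles of $t$ and $t_0$. This gives $\F_c(u(t))=\F_c(u_0)$. Equality forces $K_c(u_\epsilon(t))\to K_c(u(t))$, so $u_\epsilon(t)\to u(t)$ in $\HH$. In the same way, continuity of $u$ in $\dot H^1+L^2$ (in $L^2$ if $\kappa=1$) improves to continuity in $\HH$.

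The usual localized virial identity holds for $u_\epsilon$. To justify it, let $U_\theta$ be the unitary group on $L^2$ induced by the flow of $\nabla\varphi_R$. Differentiate $\IM\langle u_\epsilon,\frac1{2\theta}(U_\theta-U_{-\theta})u_\epsilon\rangle$ in time, and let $\theta\to0$. The nonlinear term converges because $F_\epsilon(u_\epsilon)\in C_tL^2$. The linear term converges to $\partial_\theta K_c(U_\theta u_\epsilon)|_{\theta=0}$, since the flow is a dilation near the origin. The time-integrated identity passes to the limit $\epsilon\to0$ by the strong convergence above, and this gives \eqref{vir}.

(d) By (a) and (b), $u\in Y(J)$ for short intervals $J$, and hence for all compact $J$ by Duhamel's formula and Lemma~\ref{L:lin}. If $\|u\|_{X(J)}\le\eta$, then \eqref{NL1} gives
\[
\|u\|_{Y(J)}\le C(A)+C\eta\bigl(\eta^3+\|u\|_{Y(J)}\bigr)\|u\|_{Y(J)} .
\]
For $\eta=\eta(A)$ small, a continuity argument bounds $\|u\|_{Y(J)}$ and $\|F(u)\|_{Y'(J)}$. Summing the Duhamel terms over $C(A,L)$ such intervals proves the estimate. If the right endpoint $T_+$ of the lifespan is finite and the forward $X$ norm is finite, then the linear evolution of $u(t)$ is small in $Y([t,T_+))$ for $t$ near $T_+$. So (b) extends $u$ past $T_+$.
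\end{proof}

\begin{lemma}[Stability]\label{L:stab}
Let $t_0$ be an endpoint of $I$. Suppose that $(i\partial_t-\LL)v=F(v)+\mathcal R$ on $I$, with $v(t_0)\in\HH$ and $\|v\|_{Y(I)}\le L$. Let $u_0\in\HH$ satisfy
\[
\|e^{-i(t-t_0)\LL}(u_0-v(t_0))\|_{Y(I)}+\|\mathcal R\|_{Y'(I)}\le\epsilon\le\epsilon_0(L).
\]
Then the solution with $u(t_0)=u_0$ exists on $I$, and $\|u-v\|_{Y(I)}\le C(L)\epsilon$.
\end{lemma}

\begin{proof}
Split $I$ into $C(L)$ consecutive intervals $I^j$ on which $\|v\|_Y$ is small. The Duhamel bound in Lemma~\ref{L:lin} holds on all of $\R$. Thus, for as long as $u$ exists,
\[
\|u-v\|_{Y(I^j)}\lesssim\epsilon+\sum_{k\le j}\|F(u)-F(v)\|_{Y'(I^k)} .
\]
The claim follows by induction on $j$, using \eqref{NL2}, a continuity argument, and Proposition~\ref{P:lwp}(d).
\end{proof}

\begin{lemma}\label{L:scat}
If $\|u\|_{X([0,\infty))}<\infty$, then $e^{it\LL}u(t)$ converges in $\HH$ as $t\to\infty$.
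\end{lemma}

\begin{proof}
We first note that $\|e^{-it\LL}f\|_6\to0$ for $f\in\dot H^1$. Indeed, by density we may take $f\in H^1$, and then $e^{-it\LL}f$ lies in $S$ and is uniformly continuous in $L^6$.

Let $g(T)=e^{iT\LL}u(T)$. By \eqref{NL1}, $\|F(u)\|_{Y'([T,\infty))}\to0$. Lemma~\ref{L:lin} and its time reversal show that $e^{-it\LL}g(T)$ is Cauchy in $Y(\R)$ as $T\to\infty$. Therefore $g(T)\rightharpoonup u_+$ in $\HH$ for some $u_+$, and $e^{-it\LL}(g(T)-u_+)\to0$ in $Y(\R)$. If $\kappa=1$, then \eqref{Str} gives $g(T)\to u_+$ in $L^2$, and hence $\|u(T)\|_4\to0$.

Let $v_T$ be the solution with $v_T(T)=e^{-iT\LL}u_+$. By Lemma~\ref{L:stab}, $\|v_T-u\|_{Y([0,T])}\to0$. Along a sequence, $v_T(t)\to u(t)$ in $L^r$ for some fixed $t$. Hence
\[
\F_c(u)\le\lim_{T\to\infty}\F_c(v_T)=\tfrac12K_c(u_+)+\kappa M(u_+).
\]
It follows that $\limsup K_c(g(T))\le K_c(u_+)$, so the convergence is strong.
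\end{proof}

\begin{lemma}\label{L:van}
Let $u_n$ be solutions bounded in $L^\infty_t\dot H^1$, let $y_n\in\R^3$, and let $|s_n-t_n|$ be bounded. If $u_n(s_n,\cdot+y_n)\to0$ in $L^2_{\mathrm{loc}}$, then $u_n(t_n,\cdot+y_n)\to0$ in $L^2_{\mathrm{loc}}$.
\end{lemma}

\begin{proof}
Let $\chi_R$ be a smooth cutoff to $B(y_n,R)$. The continuity equation
\begin{equation}\label{cont}
\partial_t|u|^2=-2\operatorname{div}\IM(\bar u\nabla u)
\end{equation}
gives $|\partial_t\|\chi_Ru_n\|_2|\lesssim R^{-1}$. Thus $\limsup_n\|\chi_Ru_n(t_n)\|_2\lesssim R^{-1}$ for every $R$.
\end{proof}

\section{Variational analysis}\label{S3}

In this section $\kappa=1$. As observed in \cite{AM}, the definition of $m_1$ and Young's inequality give
\begin{equation}\label{pos}
E_b(f)>0\ \text{ if }0<M(f)<m_1,\qquad V_b(f)>0\ \text{ if }0<M(f)<m_0 .
\end{equation}
A soliton $Q$ with coupling $c$ satisfies $\LL_c|Q|\le C|Q|$ by Kato's inequality. Hence $|Q|\lesssim e^{-\LL_c}|Q|\in L^r$, and $e^{i\omega t}Q$ is a solution in our sense. Letting $R\to\infty$ in \eqref{vir} gives $V_c(Q)=0$. Pairing the equation with $Q$ then gives
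\begin{equation}\label{poh}
4\omega M(Q)=\|Q\|_4^4>0 .
\end{equation}

\subsection{The threshold $\EE_a^\sharp$}
For $f\ne0$ we have
\[
s\partial_sE_c(f^s)=V_c(f^s)=s^2\gamma_f(s),\qquad\gamma_f(s)=K_c(f)-\tfrac34s\|f\|_4^4+s^4\|f\|_6^6 .
\]
The function $\gamma_f$ is strictly convex, and it is positive near $0$ and near $\infty$. So it either has no zeros or has zeros $s_-\le s_+$, and it is negative exactly on $(s_-,s_+)$. If $V_c(f)=0$, then $\gamma_f'(1)=3\|f\|_6^6-K_c(f)$. Taking $c=b$, we see that
\begin{equation}\label{first}
E_b(f^{s_-})\ge\EE_a^\sharp(m)\qquad\text{if }0<M(f)\le m\text{ and }\gamma_f\text{ has a zero}.
\end{equation}

\begin{lemma}\label{L:var}
We have $\EE_a^\sharp(m)\gtrsim1/m$ and $\EE_a^\sharp(m)\ge\EE_a(m)$. If $(m,e)\in\overline{\K_a}$, $M(f)\le m$ and $E_b(f)\le e$, then $V_b(f)\ge0$.
\end{lemma}

\begin{proof}
If $0<M(f)\le m$ and $V_b(f)\le0$, then $K_b(f)\le\|f\|_4^4\lesssim m^{1/2}K_b(f)^{3/2}$, so $K_b(f)\gtrsim1/m$. A competitor for $\EE_a^\sharp(m)$ has $E_b(f)=\frac16(K_b(f)-\|f\|_6^6)\ge\frac19K_b(f)$. This proves the first claim.

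Next we show that
\begin{equation}\label{mono}
0<M(g)\le m\ \text{ and }\ V_b(g)\le0\quad\Longrightarrow\quad E_b(g)\ge\EE_a(m).
\end{equation}
Replacing $g$ by $\lambda^{-1/2}g(\cdot/\lambda)$, for a suitable $\lambda\ge1$, raises the mass to $m$ and increases neither $E_b$ nor $V_b$. Passing to $g^{s_+}$ then makes $V_b$ vanish without increasing $E_b$. This proves \eqref{mono}, and with it the second claim.

For the third claim, suppose that $V_b(f)<0$. Take $g=\theta f^s$, first with $s>1$ and then with $\theta<1$ close to $1$. Then $V_b(g)<0$, $M(g)<m$ and $E_b(g)<e$. So $M(g)<m'$ and $E_b(g)<e'$ for some $(m',e')\in\K_a$, which contradicts \eqref{mono}.
\end{proof}

Define $\Phi_c(f)=\sup_{0<s\le1}E_c(f^s)$. This is a continuous function on $H^1$.

\begin{proposition}\label{P:sharp}
Let $a\le0$ and let $m$ be large. Then there is a soliton $Q$ with $M(Q)=m$, $E_a(Q)=\EE_a^\sharp(m)$, and $V_a(Q^s)>0$ for $0<s<1$.
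\end{proposition}

In particular, the constant in Theorem~\ref{T1}(i) blows up as $e\uparrow\EE_a^\sharp(m)$, as one sees from the data $Q^s$ with $s\uparrow1$.

\begin{proof}
Fix $g\ne0$ and let $f=\lambda^{-1/2}g(\cdot/\lambda)$ with $\lambda$ large. Then $M(f)\sim\lambda^2$ and $s_-\sim\lambda^{-1}$. Hence $\EE_a^\sharp(m)\lesssim1/m$ for large $m$.

By \eqref{first}, $\EE_a^\sharp(m)$ is the infimum of $\Phi_a$ over $\{0<M\le m,\ V_a\le0\}$. Since $a\le0$, symmetric rearrangement increases neither $\Phi_a$ nor $V_a$. A radial minimizing sequence is bounded in $H^1$ and has $\|f_n\|_4^4\gtrsim1/m$. It therefore converges along a subsequence, weakly in $H^1$ and strongly in $L^4$, to a minimizer $f\ne0$. The function $Q=f^{s_-}$ attains $\EE_a^\sharp(m)$.

If $K_a(Q)=3\|Q\|_6^6$, then Sobolev's inequality gives $E_a(Q)=\frac19K_a(Q)\gtrsim1$, which is false for large $m$. So $s_-$ is a simple zero, and it depends smoothly on $f$ near $Q$. The map $f\mapsto E_a(f^{s_-(f)})$ has a local minimum at $Q$ on $\{M\le m\}$, and its derivative there is $E_a'(Q)$. Thus $E_a'(Q)+\omega Q=0$, with $\omega=0$ if $M(Q)<m$. By \eqref{poh}, $M(Q)=m$.
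\end{proof}

\subsection{The boundary of $\K_a$}
Write $\cT_c=\cT_c(m,e)=\{f\in H^1:M(f)\le m,\ E_c(f)\le e\}$.

\begin{lemma}\label{L:bdry}
Let $(m,e)\in\overline{\K_a}$ and $c\in\{a,0\}$.
\begin{itemize}
\item[(a)] If $0\ne f\in\cT_c$ and $V_c(f)=0$, then $c=b$ and $f=e^{i\theta}\rho$, where $\theta$ is constant and $\rho$ is continuous and positive on $\R^3\setminus\{0\}$.
\item[(b)] A nonzero solution in $\cT_c$ with $V_c(u(t))=0$ on a time interval is a standing wave.
\item[(c)] If $Q\in\cT_c$ is a soliton with coupling $c$, then $c=b$, $M(Q)=m$ and $E_b(Q)=e$. Every $f\in\cT_b$ close enough to $Q$ in $H^1$ is a soliton with $E_b(f)=e$.
\end{itemize}
\end{lemma}

\begin{proof}
Recall from Lemma~\ref{L:var} that $V_b\ge0$ on $\cT_b$.

(a) Let $\rho=|f|\in\cT_b$. Then $0=V_c(f)\ge V_b(f)\ge V_b(\rho)\ge0$. So $c=b$ and $\|\nabla\rho\|_2=\|\nabla f\|_2$. There is no direction in which $V_b$, $E_b$ and $M$ all have negative derivative at $\rho$. Hence a convex combination of their derivatives vanishes:
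\[
(2\alpha_1+\alpha_2)\LL_b\rho+(6\alpha_1+\alpha_2)\rho^5-(3\alpha_1+\alpha_2)\rho^3+2\alpha_3\rho=0,\qquad\alpha_j\ge0 .
\]
Here $\alpha_1+\alpha_2>0$ because $\rho\ne0$. Thus $-\Delta\rho\le C(1+|x|^{-2})\rho$, so $\rho$ is locally bounded away from the origin. By elliptic regularity and the strong maximum principle, it is $C^2$ and positive there. The identity $|\nabla f|^2=|\nabla\rho|^2+\rho^2|\nabla(f/\rho)|^2$ now shows that $f/\rho$ is constant.

(b) By (a), $\IM(\bar u\nabla u)=0$ on the interval. By \eqref{cont}, $\rho=|u|$ does not depend on $t$, so $u=e^{i\theta(t)}\rho$. The equation gives $-\theta'\rho=\LL_c\rho+\rho^5-\rho^3$, so $\theta'$ is constant.

(c) By (a), $c=b$ and we may take $Q>0$. We have $E_b'(Q)=-\omega Q$ with $\omega>0$, and
\[
V_b'(Q)=4Q^5-Q^3-2\omega Q .
\]
This is not a multiple of $Q$, since $Q$ takes a continuum of values. Choose a real $g\in H^1$ with $\langle Q,g\rangle=0$ and $V_b'(Q)g<0$, and let $\delta>0$ be small. The direction $g+\delta Q$ decreases both $V_b$ and $E_b$, so $M(Q)=m$. The direction $g-\delta Q$ decreases both $V_b$ and $M$, so $E_b(Q)=e$.

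We claim that $\gamma_Q'(1)>0$. If not, then $V_b(Q^s)\le C(s-1)^2$ for $1\le s\le2$. Let $Q_\epsilon$ be the positive multiple of $Q+\epsilon g$ with mass $m$. Then $E_b(Q_\epsilon)=e+O(\epsilon^2)$. For some $\delta>0$ and all small $\epsilon>0$, we have $V_b(Q_\epsilon^s)\le-\delta\epsilon$ on $1\le s\le1+\epsilon^{3/4}$. At $s=1+\epsilon^{3/4}$ this gives
\[
E_b(Q^s_\epsilon)\le e+O(\epsilon^2)-\tfrac\delta2\epsilon^{7/4}<e\qquad\text{and}\qquad V_b(Q_\epsilon^s)<0,
\]
which is impossible.

Hence $V_b(Q^{s_0})<0$ for some $s_0<1$, and $V_b(f^{s_0})<0$ for all $f$ in an open neighborhood of $Q$. For such $f$,
\[
E_b(f^{s_+})=\min_{s\ge s_0}E_b(f^s)\le E_b(f).
\]
If $M(f)\le m$ and $E_b(f)<e$, then for $s$ slightly less than $s_+$ we would have $f^s\in\cT_b$ and $V_b(f^s)<0$. So $E_b\ge e$ on the part of the neighborhood where $M\le m$. Every $f\in\cT_b$ in the neighborhood is therefore a local minimizer of $E_b$ at fixed mass, and hence a soliton.
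\end{proof}

\subsection{Admissible families}
We call a pair $(\cS_a,\cS_0)$ of bounded subsets of $H^1$ \emph{admissible} if the following hold for $c\in\{a,0\}$. (When $a=0$ there is only one set.)
\begin{itemize}
\item[(A1)] $\cS_c$ is invariant under conjugation and under the flow with coupling $c$.
\item[(A2)] If $f_n\in\cS_c$, $x_n$ is normalized, and $f_n(\cdot+x_n)\rightharpoonup\phi\ne0$, then $\phi\in\cS_{c'}$ and $g_n=f_n-\phi(\cdot-x_n)\in\cS_c$ for large $n$.
\item[(A3)] If $f\in\cS_0$ has momentum $\mathcal P=\IM\int\bar f\nabla f\ne0$, then $e^{-ix\cdot\mathcal P/M(f)}f\in\cS_0$.
\end{itemize}

\begin{lemma}\label{L:adm}
Each of the following families is admissible.
\begin{itemize}
\item[(I)] $\cS_c=\{M\le m,\ \Phi_c\le e\}$, where $0<e<\EE_a^\sharp(m)$. Here $V_c(f^s)>0$ for all $0\ne f\in\cS_c$ and $s\in(0,1]$.
\item[(II)] $\cS_c=\cT_c(m,e)$, where $m<m_1$. Here (A2) holds even if we assume only that $\limsup M(f_n)\le m$ and $\limsup E_c(f_n)\le e$.
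\item[(III)] $\cS_c=\cT_c(m,e)\setminus\{\text{solitons with coupling }c\}$, where $(m,e)\in\overline{\K_a}$ and $m<m_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The boost in (A3) lowers $K_0$ and preserves all Lebesgue norms. This gives (A3) in all three cases; for (III) we also use that solitons in $\cT_0$ have energy exactly $e$.

(I) Suppose that $0<M(f)\le m$ and $\Phi_c(f)<\EE_a^\sharp(m)$. By \eqref{first}, $V_c(f^s)\ge V_b(f^s)>0$ on $(0,1]$, and so $\Phi_c(f)=E_c(f)$. Conservation of energy and continuity of $\Phi_c$ now give (A1).

For (A2), \eqref{dec} gives $M(\phi)\le m$ and $M(g_n)<m$ for large $n$. It also gives
\[
E_c(f_n^s)=E_{c'}(\phi^s)+E_c(g_n^s)+o(1)\qquad\text{uniformly for }s\in(0,1].
\]
Suppose that $V_b(\phi^s)$, or $V_b(g_n^s)$ with $g_n\neq0$, vanishes for some $s\in(0,1]$, and take the first such $s$. There both energies on the right are nonnegative, and by \eqref{first} one of them is at least $\EE_a^\sharp(m)$. This contradicts $\Phi_c(f_n)\le e$ for large $n$. Hence $\Phi_{c'}(\phi)=E_{c'}(\phi)>0$ and $\Phi_c(g_n)=E_c(g_n)\ge0$, and (A2) follows.

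(II) This follows from \eqref{dec} and \eqref{pos}, which give $M(\phi)>0$, $E_{c'}(\phi)>0$ and $E_c(g_n)\ge0$ for large $n$.

(III) Property (A1) follows from uniqueness. By (II), $\phi\in\cT_{c'}$ and $g_n\in\cT_c$. By Lemma~\ref{L:bdry}(c), $g_n$ is not a soliton, because $M(g_n)<m$.

Suppose that $\phi$ is a soliton. Then $c'=b$, and $\phi$ has mass $m$ and energy $e$. By \eqref{dec}, $\F_c(g_n)\to0$, so $f_n(\cdot+x_n)\to\phi$ in $H^1$. If $c=c'$, then Lemma~\ref{L:bdry}(c) shows that $f_n$ is a soliton for large $n$, which is excluded. If $c\ne c'$, then $c=a>0=b$, and $E_0(f_n(\cdot+x_n))<E_a(f_n)\le e$. This also contradicts Lemma~\ref{L:bdry}(c).
\end{proof}

\section{Construction of minimal blowup solutions}\label{S4}

\subsection{Removing one profile}
The following lemma holds for both values of $\kappa$.

\begin{lemma}\label{L:rem}
Let $u_n$ be solutions with coupling $c$ on $I_n=[0,T_n]$, bounded in $L^\infty_t\HH$. Suppose that $\|u_n\|_{X(I_n)}\to\infty$ and that
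\begin{equation}\label{loc}
\sup_n\|u_n\|_{X(I_n\cap[0,T])}<\infty\qquad\text{for every }T .
\end{equation}
Let $x_n$ be normalized, let $u_n(0,\cdot+x_n)\rightharpoonup\phi$, and let $v$ be the solution with coupling $c'$ and data $\phi$. Then $v$ exists on $[0,\infty)$, and $u_n(t,\cdot+x_n)\rightharpoonup v(t)$ for each $t\ge0$.

Let $z_{n,T}$ be the maximal solution with coupling $c$ and $z_{n,T}(T)=u_n(T)-v(T,\cdot-x_n)$. If $\sup_T\limsup_n\|z_{n,T}\|_X<\infty$, then $\|v\|_{X([0,\infty))}=\infty$.
\end{lemma}

\begin{proof}
The hypotheses force $T_n\to\infty$. The time derivatives $\partial_tu_n$ are bounded in $L^\infty_t\HH^*$. So any subsequence of $u_n(\cdot,\cdot+x_n)$ has a further subsequence that converges in $C([0,T];L^5_{\mathrm{loc}})$ for every $T$. The limit lies in $L^\infty_t\HH\cap X([0,T])$ and solves the equation with coupling $c'$ in the sense of distributions. By Proposition~\ref{P:lwp}(a) and (d), it equals $v$, and $v$ is global forward in time.

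Suppose that $\|v\|_{X([0,\infty))}<\infty$. By Duhamel's formula, the linear evolution of $v(T)$ with coupling $c'$ tends to zero in $Y([T,\infty))$ as $T\to\infty$. Using Lemma~\ref{L:far} if $c'\neq c$, we get
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\bigl\|e^{-i(t-T)\LL_c}[u_n(T)-z_{n,T}(T)]\bigr\|_{Y([T,\infty))}=0 .
\]
For $n$ large depending on $T$, the solutions $z_{n,T}$ are global and bounded in $Y$ by a constant independent of $T$. For a large fixed $T$, Lemma~\ref{L:stab} therefore bounds $\|u_n\|_{X([T,T_n])}$ uniformly in $n$. Together with \eqref{loc}, this contradicts $\|u_n\|_{X(I_n)}\to\infty$.
\end{proof}

\subsection{The quintic equation}
In this subsection $\kappa=0$. For $c=0$, Theorem~\ref{T2} is the theorem of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}: $\dot H^1$ data give global solutions with $\|\nabla u\|_{S^0(\R)}\le C(\|u_0\|_{\dot H^1})$. The $X$ bound follows by Sobolev embedding.

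We say that $f$ \emph{concentrates at scale} $\lambda$ if $\|f\|_{L^2(B(y,\lambda))}\gtrsim\lambda$ for some $y$. The implicit constant may depend on the energy bound and on the number $\delta$ below.

\begin{lemma}\label{L:conc}
Fix $A>0$. If $E_a(f)\le A$ and $\|f\|_6\ge\delta>0$, then $f$ concentrates at some scale.

There is $\delta=\delta(A)>0$ with the following property. If $u$ is a solution on a compact interval $I$ with $E_a(u)\le A$ and $\|u\|_{X(I)}=1$, then $\sup_I\|u\|_6>\delta$, and for some $t\in I$ the function $u(t)$ concentrates at a scale $\lambda\lesssim_A|I|^{1/2}$.
\end{lemma}

\begin{proof}
Let $\Pi_\nu$ be the usual Littlewood--Paley projections. We use the refined Sobolev inequality
\[
\|f\|_6\lesssim\|\nabla f\|_2^{1/3}\sup_\nu\bigl(\nu^{-1/2}\|\Pi_\nu f\|_\infty\bigr)^{2/3}.
\]
It yields $\nu$ and $y$ with $|\Pi_\nu f(y)|\gtrsim\nu^{1/2}$. The kernel of $\Pi_\nu$ decays rapidly and $f$ is bounded in $L^6$, so $f$ concentrates at a scale comparable to $\nu^{-1}$.

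By Proposition~\ref{P:lwp}(d), $\|u\|_{X_1(I)}\le C(A)$. Thus \eqref{interp} gives the lower bound in $L^6$. Bernstein's inequality gives $\|\Pi_{\le\nu_0}u\|_{X(I)}\lesssim_A(\nu_0^2|I|)^{1/q}$, which is at most $\frac12$ for a suitable $\nu_0\sim_A|I|^{-1/2}$. By \eqref{interp} again, $\|\Pi_{>\nu_0}u(t)\|_6\gtrsim_A1$ for some $t\in I$. Applying the refined Sobolev inequality to this function gives $|\Pi_\nu u(t,y)|\gtrsim\nu^{1/2}$ with $\nu\gtrsim\nu_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $B(E)$ be the supremum of the $X$ norms of solutions with coupling $a$ and energy at most $E$. By Proposition~\ref{P:lwp} and Lemma~\ref{L:scat}, it suffices to show that $B$ is finite. It is finite for small $E$. Suppose that $E_*=\sup\{E:B(E)<\infty\}$ is finite.

Call a sequence of solutions $u_n$ on compact intervals $I_n$ \emph{critical} if $\limsup E_a(u_n)\le E_*$ and $\|u_n\|_{X(I_n)}\to\infty$. Such sequences exist. They remain critical under time translation, time reversal, and the scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$. We pass to subsequences without comment.

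\emph{Step 1. Let $u_n$ be critical on $[0,T_n]$, let $u_n(0)$ concentrate at scale $1$, and assume \eqref{loc}. Then $u_n(0)$ converges in $\dot H^1$. The limit has energy $E_*$, and its solution is global forward in time with infinite forward norm.}

There is a normalized sequence $x_n$ with $u_n(0,\cdot+x_n)\rightharpoonup\phi\ne0$. In the notation of Lemma~\ref{L:rem}, \eqref{dec} and conservation of energy give
\[
\limsup_nE_a(z_{n,T})\le E_*-E_{c'}(\phi)\qquad\text{for every }T .
\]
So $\limsup_n\|z_{n,T}\|_X\le B(E_*-\frac12E_{c'}(\phi))<\infty$, and $v$ has infinite forward norm. By \cite{CKSTT}, $c'\ne0$, so $x_n\equiv0$. Also $E_a(\phi)\ge E_*$. Now \eqref{dec} gives strong convergence.

\emph{Step 2. For any critical sequence there are $s_n\in I_n$ and $\mu_n=o(|I_n|^{1/2})$ such that $\mu_n^{1/2}u_n(s_n,\mu_n\cdot)$ converges in $\dot H^1$. Up to time reversal, the limit is as in Step 1.}

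After shrinking $I_n$, divide it into $k_n\to\infty$ intervals of $X$ norm one, and let $J_n$ be the shortest. Lemma~\ref{L:conc} gives $s_n\in J_n$ such that $u_n(s_n)$ concentrates at a scale $\mu_n\lesssim|J_n|^{1/2}$. Translate and rescale so that $s_n=0$ and $\mu_n=1$. All the intervals now have length $\gtrsim1$, so \eqref{loc} holds in both time directions. The norms diverge in at least one direction, and Step 1 applies there.

\emph{Step 3. In Step 1, the hypothesis \eqref{loc} is automatic.}

Otherwise $u_n$ is critical on $I_n\cap[0,T]$ for some $T$. Step 2 then gives bounded $s_n$ and $\mu_n\to0$ for which $\mu_n^{1/2}u_n(s_n,\mu_n\cdot)$ converges in $\dot H^1$. Hence $u_n(s_n,\cdot+y_n)\to0$ in $L^2_{\mathrm{loc}}$ for every choice of $y_n$. By Lemma~\ref{L:van}, $u_n(0)$ cannot concentrate at scale $1$.

\emph{Step 4: compactness.} By Step 2, there is a solution $w$ on $[0,\infty)$ with energy $E_*$ and infinite norm. We claim that $\inf_t\|w(t)\|_6>0$.

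Suppose that $\|w(t_n)\|_6\to0$; then $t_n\to\infty$. Take $\delta$ from Lemma~\ref{L:conc}. Since $w$ has infinite norm, there is a first time $s_n>t_n$ with $\|w(s_n)\|_6=\delta$, and $\|w\|_{X([t_n,s_n])}\le1$. Let $u_n$ be the function $\bar w(s_n-t)$, $0\le t\le s_n$, rescaled so that $u_n(0)$ concentrates at scale $1$. By Steps 1 and 3, $u_n$ converges to a solution $v$ with infinite forward norm.

The interval $[t_n,s_n]$ corresponds to an interval $[0,\tau_n]$ with $\|u_n\|_{X([0,\tau_n])}\le1$ and $\|u_n(\tau_n)\|_6\to0$. If $\tau_n\to\infty$, then $\|v\|_{X([0,\infty))}\le1$. If $\tau_n$ is bounded, then $v(0)=0$ by Lemma~\ref{L:van}. Both are impossible, which proves the claim.

Lemma~\ref{L:conc} and Steps 1 and 3 now show the following. For any $t_n\ge0$ there are $\lambda_n>0$ such that a subsequence of $\lambda_n^{1/2}w(t_n,\lambda_n\cdot)$ converges in $\dot H^1$ to a nonzero limit.

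\emph{Step 5: rigidity.} Fix $\epsilon>0$. We claim that
\[
\sup_{0\le t\le T}\Theta_{\epsilon\sqrt T}(w(t))\to0\qquad\text{as }T\to\infty .
\]
If this fails along $t_n\le T_n\to\infty$, then Step 4 forces $\lambda_n\gtrsim\sqrt{T_n}$. The solutions $\lambda_n^{1/2}w(\lambda_n^2t,\lambda_nx)$ then tend to zero in $L^2_{\mathrm{loc}}$ at $t=0$, but not at the bounded times $t_n/\lambda_n^2$. This contradicts Lemma~\ref{L:van}.

Finally, integrate \eqref{vir} over $[0,T]$ with $R=\epsilon\sqrt T$. We have $V_a(w)\ge2E_*$, and the virial integral is $O(R^2)$ by Hardy's inequality. Thus $E_*T\lesssim\epsilon^2T+o(T)$, which is false for small $\epsilon$.
\end{proof}

\subsection{Minimal blowup solutions for the cubic-quintic equation}
From now on $\kappa=1$. Theorem~\ref{T2} disposes of all small scales at once.

\begin{lemma}\label{L:gwp}
For each $A$ there are $\delta,C>0$ with the following property. If $u$ is a solution on $I$ with $\F_c(u)\le A$, and either $|I|\le\delta$ or $\sup_I\|u\|_4\le\delta$, then $\|u\|_{X(I)}\le C$. In particular, all solutions are global.
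\end{lemma}

\begin{proof}
We may take $I$ compact. Let $v$ solve the quintic equation with the same data at the left endpoint. By Theorem~\ref{T2}, $\|v\|_X\le C_0(A)$. If $\|u\|_{X(I)}>C_0+1$, move the right endpoint so that $\|u\|_{X(I)}=C_0+1$. Then $\|u\|_{Y(I)}\le C(A)$ by Proposition~\ref{P:lwp}(d).

Regard $u$ as an approximate solution of the quintic equation with error $\mathcal R=-|u|^2u$. In the norms with $\kappa=0$, H\"older's inequality gives
\[
\|\mathcal R\|_{Y'}\lesssim\|u\|^2_{L^{q/2}_tL^{r/2}_x}\|u\|_Y .
\]
We have $\|u\|_{L^{q/2}_tL^{r/2}_x}\lesssim_A|I|^{2/q}$. We also have
\[
\|u\|_{L^{q/2}_tL^{r/2}_x}\le\|u\|_S^{4/q}\|u\|_{L^\infty_tL^\ell_x}^{1-4/q},\qquad\ell=\tfrac{3(q-4)}{q-6}\in(3,\tfrac92],
\]
and $\|u\|_\ell\lesssim_A\|u\|_4^\theta$ for some $\theta>0$. In either case $\|\mathcal R\|_{Y'}$ is small if $\delta$ is small. Lemma~\ref{L:stab} gives $\|u-v\|_{X(I)}\le\frac12$, a contradiction.
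\end{proof}

\begin{proposition}\label{P:min}
Let $(\cS_a,\cS_0)$ be admissible, and suppose that the $X(\R)$ norms of the solutions in these sets are unbounded. Then there are $c\in\{a,0\}$, a solution $w$ in $\cS_c$, and a function $x(t)$ such that $\|w\|_{X([0,\infty))}=\infty$ and
\[
\{w(t,\cdot+x(t)):t\ge0\}\quad\text{is precompact in }H^1 .
\]
If $c\ne0$, then $x(t)\equiv0$. If $c=0$, then $w$ has zero momentum.
\end{proposition}

\begin{proof}
Let $B(\tau)$ be the supremum of $\|u\|_{X(\R)}$ over $c\in\{a,0\}$ and over solutions in $\cS_c$ with $\F_c(u)\le\tau$. Then $\tau_*=\sup\{\tau:B(\tau)<\infty\}$ is positive and finite.

Consider solutions $u_n$ in $\cS_c$ with
\begin{equation}\label{PS}
\limsup\F_c(u_n)\le\tau_*,\qquad\|u_n\|_{X([0,T_n])}\to\infty,\qquad\|u_n(0)\|_4\gtrsim1 .
\end{equation}
By Lions' lemma, the last condition gives $\|u_n(0)\|_{L^2(B(y_n,1))}\gtrsim1$ for some $y_n$. Along a subsequence, $u_n(0,\cdot+x_n)\rightharpoonup\phi\ne0$, where $x_n$ is normalized and $x_n-y_n$ is bounded. Condition \eqref{loc} holds by Lemma~\ref{L:gwp}.

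In the notation of Lemma~\ref{L:rem}, (A1) and (A2) show that $\phi\in\cS_{c'}$ and that $z_{n,T}$ lies in $\cS_c$ for large $n$. By \eqref{dec}, $\limsup_n\F_c(z_{n,T})\le\tau_*-\F_{c'}(\phi)$ for every $T$. So Lemma~\ref{L:rem} shows that $v$ has infinite forward norm. It follows that $\F_{c'}(\phi)=\tau_*$, and then $u_n(0,\cdot+x_n)\to\phi$ strongly in $H^1$.

Sequences satisfying \eqref{PS} exist, by the definition of $\tau_*$, Lemma~\ref{L:gwp}, time translation and time reversal. Hence there is a solution $w$ in some $\cS_c$ with $\F_c(w)=\tau_*$ and infinite forward norm. We choose $c=0$ if this is possible. In that case $w$ has zero momentum, since otherwise the Galilean boost in (A3) would lower $\F_0$ without changing the $X$ norm. If it is not possible, then $c'\ne0$ in the previous paragraph, so $x_n\equiv0$ always.

Next, $\inf_{t\ge0}\|w(t)\|_4>0$. Indeed, suppose that $\|w(t_n)\|_4\to0$, so that $t_n\to\infty$. Let $s_n$ be the first later time with $\|w(s_n)\|_4=\delta$, where $\delta$ comes from Lemma~\ref{L:gwp}. Then $u_n(t)=\bar w(s_n-t)$ satisfies \eqref{PS} with $T_n=s_n$, and $\|u_n\|_{X([0,s_n-t_n])}\le C$. If $s_n-t_n\to\infty$, the limit $v$ has finite forward norm. If $s_n-t_n$ is bounded, then $v=0$ by Lemma~\ref{L:van}. Neither is possible.

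Thus $w(t_n+\cdot)$ satisfies \eqref{PS} for every sequence $t_n\ge0$, with $T_n$ large enough. For $c\ne0$, this proves precompactness with $x(t)\equiv0$. For $c=0$, it does so with $x(t)$ chosen so that $\|w(t)\|_{L^2(B(x(t),1))}\gtrsim1$.
\end{proof}

\section{Preclusion of compact solutions}\label{S5}

\begin{lemma}\label{L:mean}
The solution in Proposition~\ref{P:min} satisfies $\frac1T\int_0^TV_c(w(t))\,dt\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We first recall why $x(t)=o(t)$ when $c=0$; see \cite{DHR} and \cite[Proposition 10.2]{KOPV}. We may take $x(t)$ continuous. Fix $\eta>0$, and let $R$ be large depending on $\eta$. As long as $|x(t)|\le R/2$, compactness, \eqref{cont}, and the vanishing of the momentum give
\[
\Bigl|\frac d{dt}\int\nabla\varphi_R\,|w|^2\,dx\Bigr|\le\eta,\qquad\Bigl|\int\nabla\varphi_R\,|w|^2\,dx-M(w)x(t)\Bigr|\le\eta R .
\]
For small $\eta$, it therefore takes time $\gtrsim R/\eta$ for $|x(t)|$ to reach $R/2$.

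Now integrate \eqref{vir} over $[0,T]$ with $R=\epsilon T$. The virial integral is $O(R)$, and $\Theta_R(w(t))\to0$ uniformly on $[0,T]$. Hence $\limsup_T|\frac1T\int_0^TV_c(w)\,dt|\lesssim\epsilon$ for every $\epsilon>0$.
\end{proof}

\begin{proposition}\label{P:rig}
Let $(\cS_a,\cS_0)$ be admissible. Suppose, for $c\in\{a,0\}$, that $V_c\ge0$ on $\cS_c$ and that no nonzero solution in $\cS_c$ has $V_c=0$ on a time interval. Then the solutions in these sets are uniformly bounded in $X(\R)$.
\end{proposition}

\begin{proof}
Otherwise take $w$ from Proposition~\ref{P:min}. By Lemma~\ref{L:mean}, there are $t_n$ with $\int_{t_n}^{t_n+1}V_c(w)\,dt\to0$. Along a subsequence, $w(t_n,\cdot+x_n)\to\psi\ne0$ in $H^1$, where $x_n$ is normalized and $c'=c$. By (A2), $\psi\in\cS_c$.

Let $v$ be the solution with data $\psi$. By Lemma~\ref{L:stab}, $w(t_n+\cdot,\cdot+x_n)\to v$ in $X([0,1])$. Along a further subsequence and for almost every $t$, the convergence is strong in $L^4$ and weak in $H^1$. Fatou's lemma gives $\int_0^1V_c(v)\,dt\le0$. So $V_c(v)=0$ on $[0,1]$, a contradiction.
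\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Global existence, uniqueness, the conservation laws and the scattering criterion are contained in Proposition~\ref{P:lwp} and Lemmas~\ref{L:scat} and~\ref{L:gwp}.

(i) If $V_a(u_0^s)>0$ on $(0,1]$, then $\Phi_a(u_0)=e>0$. So $u_0$ lies in family (I) of Lemma~\ref{L:adm}, and Proposition~\ref{P:rig} gives the bound.

Conversely, suppose that $u$ scatters in one direction. In that direction $\|u(t)\|_4\to0$, while $K_a(u(t))$ has a positive limit. Hence for some $t$ we have $V_a(u(t)^s)>0$ on $(0,1]$. Then $u(t)$ lies in family (I), and by (A1) so does $u_0$. Therefore $V_a(u_0^s)>0$ on $(0,1]$.

(ii) By Lemmas~\ref{L:var} and~\ref{L:bdry}(b), Proposition~\ref{P:rig} applies to family (III). By Lemma~\ref{L:bdry}(c), a soliton in $\cT_a$ requires $a=b$ and has mass $m$ and energy $e$. Since its virial vanishes, $e\ge\EE_a(m)$.

(iii) We prove the statement for both couplings $c\in\{a,0\}$. By Lemma~\ref{L:bdry}(c), neither $\cT_a$ nor $\cT_0$ contains a soliton. So the proof of (ii) bounds all solutions in these two sets.

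Suppose that solutions $u_n$ with coupling $c$ have $M(u_n)\le m+\frac1n$, $E_c(u_n)\le e+\frac1n$ and $\|u_n\|_{X(\R)}\to\infty$. By Lemma~\ref{L:gwp}, time translation and time reversal, we may assume that $\|u_n(0)\|_4\gtrsim1$ and that the forward norms diverge. Extract a profile $\phi\ne0$ and apply Lemma~\ref{L:rem}. By Lemma~\ref{L:adm}(II), $v$ lies in $\cT_{c'}$, and $z_{n,T}$ lies in $\cT_c$ for large $n$. Thus $v$ and the $z_{n,T}$ are uniformly bounded in $X$, which contradicts Lemma~\ref{L:rem}.

(iv) By \eqref{pos}, $(m_0,e)\in\overline{\K_a}$ for every $e\ge0$. No soliton with coupling $b$ has mass $m_0$ and energy $e$, since this would contradict Lemma~\ref{L:bdry}(c) at the point $(m_0,e+1)$. Applying (iii) at $(m_0,m_1)$, we find $m_*\in(m_0,m_1)$ such that, for both couplings, all solutions with mass at most $m_*$ and energy at most $m_1$ have finite $X$ norm.

Suppose that the solutions in $\cT_a(m_*,e)$ are unbounded in $X(\R)$ for some $e$. Take $w$ from Proposition~\ref{P:min} for family (II). Then $E_c(w)>m_1$. Following \cite{KMV}, we estimate
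\[
V_c(w)=2E_c(w)+\int\tfrac23|w|^6-\tfrac14|w|^4\,dx\ge2E_c(w)-\tfrac3{128}M(w)\ge m_1 .
\]
This contradicts Lemma~\ref{L:mean}.
\end{proof}

\end{document}
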